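# Exact Low-Energy Scaling of Disordered Zigzag Ribbons at the Topological Multicritical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a zigzag graphene ribbon of width $W$, as many as $W$ topological transitions coincide. Earlier work suggested that, with hopping disorder, the spectrum and transport of the ribbon follow those of a single critical chain, while its localization length exponent equals $W$. Here the low-energy density of states is derived for every width and for positive, bounded hoppings with any disorder strength. At the multicritical point the integrated density of states is $W(W+1)\sigma^2/(4\ln^2\epsilon)$, where $\sigma^2$ is the variance of the logarithmic staggering. Around this point it is a universal function of all $W$ staggerings, given by the second logarithmic derivative of a Wronskian. The band-center conductance of an arbitrary sample is also obtained in closed form. It shows that the localization length exponent is $1$ for every $W$.

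## I. Introduction

Hopping disorder localizes a one-dimensional system except at a transition between topological phases. At such a transition the density of states has the $1/|\epsilon\ln^3\epsilon|$ singularity discovered by Dyson [1]. For one chain, the singularity and its rounding by staggering are known from continuum solutions and strong-disorder renormalization [2–4]. Lattice proofs are given in Refs. [5,6], and transport is treated in Ref. [7]. An odd number of generically coupled chains shows the same singularity [8]. In all these cases a single Lyapunov exponent passes through zero.

Zigzag ribbons are different. Luck and Avishai [9] showed that all their Lyapunov exponents vanish at zero energy. Using coupled Brownian motions, they found that the logarithm of the conductance scales as $-\sqrt L$ with the length $L$, with width-dependent statistics.

Kasturirangan, Kamenev and Burnell [10] identified the ribbon as a multicritical point between winding numbers $0$ and $W$. Their numerics indicated a Dyson singularity, with a proposed amplitude proportional to $W^2$, and a conductance distribution of the single-chain form. They also conjectured that a uniform staggering $m$ gives a localization length $\xi\propto m^{-W}$. Clean multicritical points have since received further attention [11]. To our knowledge, the amplitude of the singularity and its dependence on staggering have not been derived for any $W\ge2$.

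The main result of this work, Theorem 2, gives both for all $W$. The amplitude is $W(W+1)/2$ times that of one chain. A second result, Theorem 1, gives the band-center conductance of every sample and disproves the conjectured exponent.

The derivation draws on several earlier ideas. The link between small eigenvalues on the honeycomb lattice and non-intersecting polymers is due to Kotowski and Virág [12]. Gelfand–Tsetlin integrals appear for Brownian polymers in Ref. [13]. Stationary matrix Riccati equations were used for wires with isotropic disorder in Ref. [14]. The potential in the stationary measure found below is a symmetric form of the Grassmannian superpotential of Ref. [15]. An analogous relation between stationary measures, characters and soliton densities holds in box-ball systems [16].

Section II defines the model and reduces it to a product of single-chain operators. Section III treats transport and then the density of states, and Section IV discusses the results. Two lemmas are proved in the appendices.

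## II. Model, symmetry, and topology

### A. Model and spectrum

Let $i$ label columns and $j=1,\dots,W$ label chains. Write $a,b,c$ for the hoppings $t^a,t^b,t^c$ of Ref. [10], and $\psi,\phi$ for the amplitudes on the two sublattices. The Schrödinger equation is

$$
\begin{aligned}
a_{ij}\psi_{ij}+b_{ij}\psi_{i+1,j}+c_{ij}\psi_{i,j+1}&=\epsilon\,\phi_{ij},\\
a_{ij}\phi_{ij}+b_{i-1,j}\phi_{i-1,j}+c_{i,j-1}\phi_{i,j-1}&=\epsilon\,\psi_{ij},
\end{aligned}\tag{1}
$$

with terms outside the ribbon omitted. It has the chiral form $D\psi=\epsilon\phi$, $D^T\phi=\epsilon\psi$. When all hoppings equal $1$, the central bands disperse as $\pm|\pi-k|^W$.

The hoppings are taken to lie in $[1/K,K]$ for some fixed $K$. Different columns are independent and identically distributed. The staggerings are

$$\mu_j=\langle\ln(b_{ij}/a_{ij})\rangle .\tag{2}$$

At the multicritical point all $\mu_j$ vanish, and the $W$ variables $\ln(b_{ij}/a_{ij})$ of a column are assumed to be uncorrelated with a common variance $\sigma^2>0$. This includes the uniform distribution on $[1-V,1+V]$ used in Ref. [10], for any $0<V<1$. Nothing further is assumed about the vertical bonds $c_{ij}$.

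The energies are $\pm$ the singular values of $D$. The integrated density of states $N(\epsilon)$ is the number of singular values below $\epsilon$ per column, as $L\to\infty$. Throughout, $C$ denotes constants independent of $L$ and $\epsilon$.

### B. Reduction to a product of chain operators

Group the sites by chain. Then $D$ is block bidiagonal. Its diagonal blocks $D_j$ are the bidiagonal $L\times L$ matrices of the chains, and its other blocks are $C_j=\mathrm{diag}(c_{ij})$.

The submatrix with block rows $1,\dots,W-1$ and block columns $2,\dots,W$ is block triangular, with the $C_j$ on its diagonal. Its inverse is therefore bounded uniformly in $L$. Up to a sign, its Schur complement is

$$Q=D_WC_{W-1}^{-1}D_{W-1}\cdots C_1^{-1}D_1 .\tag{3}$$

Block elimination turns $D$ into the direct sum of this submatrix and $\pm Q$, using matrices that are bounded and have bounded inverses. If $N_Q$ is the integrated density of singular values of $Q$, it follows that for small $\epsilon$

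$$N_Q(\epsilon/C)\le N(\epsilon)\le N_Q(C\epsilon).\tag{4}$$

Equation (3) is a lattice counterpart of the continuum Hamiltonian proposed in Ref. [10].

## III. Hopping disorder near the multicritical point

### A. The single chain: a review

Put $\Gamma=\ln(1/\epsilon)$. For $W=1$ and small staggering, the known result is [2–4]

$$N(\epsilon)\simeq\frac{\sigma^2}{\Gamma^2}\,\frac{u^2}{2\sinh^2u},\qquad u=\frac{\mu\Gamma}{\sigma^2}.\tag{5}$$

At zero energy the conductance is $g=1/\cosh^2S$, with $S=\sum_i\ln(b_i/a_i)$. At criticality $|S|$ has a half-Gaussian distribution for large $L$. Off criticality, $\xi=-\lim_{L\to\infty}2L/\langle\ln g\rangle$ equals $1/|\mu|$.

### B. Transport at the band center

Attach clean leads of width $W$ to columns $1,\dots,L$. Although the velocity in the leads vanishes as $\epsilon\to0$ for $W\ge2$, the conductance has a limit. Define

$$S_j=\sum_{i=1}^L\ln\frac{b_{ij}}{a_{ij}},\qquad w_j=e^{-S_j},\qquad w_{2W+1-j}=e^{S_j},\qquad \omega=e^{\mathrm i\pi/W},$$

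and the Toeplitz determinants

$$
\Delta_n=\det\Big[\frac1{2W}\sum_{k=1}^{2W}w_k\omega^{(l-l')k}\Big]_{l,l'=1}^{n}
=\frac1{(2W)^n}\sum_{|I|=n}\ \prod_{k\in I}w_k\prod_{\substack{k<k'\\ k,k'\in I}}|\omega^k-\omega^{k'}|^2 .\tag{6}
$$

The second form is the Cauchy–Binet expansion over subsets $I$ of $\{1,\dots,2W\}$.

**Theorem 1.** *For any sample with positive hoppings,*

$$g_0\equiv\lim_{\epsilon\to0}g(\epsilon)=(\Delta_{W+1}/\Delta_W)^2 .\tag{7}$$

*Proof.* Set $\eta_{ij}=b_{i-1,j}\phi_{i-1,j}$. Equation (1) defines a real symplectic transfer matrix from $(\psi_i,\eta_i)$ to $(\psi_{i+1},\eta_{i+1})$. It is polynomial in $\epsilon$ and depends only on column $i$. At $\epsilon=0$ it is triangular: $\psi_j$ is driven by $\psi_{j+1}$, and $\eta_j$ by the $\eta_k$ with $k<j$.

Let $p=\epsilon^{1/W}$, and rescale by $\psi_j=p^{j-1}y_j$ and $\eta_j=p^{W-j}y_{2W+1-j}$. All off-diagonal entries become $O(p)$. The transfer matrix of the sample therefore tends to $(-1)^L\mathrm{diag}(w_k)$.

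In a lead, the same rescaling gives $-[1+p\Pi+O(p^2)]$. Here $(\Pi y)_k=y_{k+1}$ for $k\le W$ and $(\Pi y)_k=-y_{k+1}$ for $k>W$, with $y_{2W+1}=y_1$. A diagonal unitary, which commutes with $\mathrm{diag}(w_k)$, turns $\Pi$ into $\mathrm i$ times the cyclic shift. Its eigenvalues $\mathrm i\omega^n$ are simple, so the lead modes converge to the Fourier vectors $(\omega^{nk})_k$.

Modes $n=1,\dots,W-1$ decay to the right, and modes $n=W+1,\dots,2W-1$ decay to the left. Modes $n=0$ and $n=W$ propagate. Indeed, the spectrum of a real symplectic matrix is invariant under $\lambda\mapsto1/\bar\lambda$, which must fix each of these two simple eigenvalues.

Suppose the incident mode is $n=0$; the other case is its complex conjugate. On the left, the wave is this mode plus a combination of modes $W,\dots,2W-1$. On the right, the components $W,\dots,2W-1$ must vanish. In the Fourier basis, $\mathrm{diag}(w_k)$ is a positive definite circulant matrix. The limiting transmission amplitude is therefore, up to a phase, the Schur complement of its block $\{W,\dots,2W-1\}$ inside its block $\{W,\dots,2W\}$. This equals $\Delta_{W+1}/\Delta_W$. The smaller block is invertible, which justifies passing to the limit. ∎

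All terms in Eq. (6) are positive. The largest product of $W$ weights is $e^{\sum_j|S_j|}$, and the largest product of $W+1$ weights is smaller by a factor $e^{-\min_j|S_j|}$. Hence

$$\big|\ln g_0+2\min_j|S_j|\big|\le C .\tag{8}$$

The law of large numbers now gives

$$\xi=\frac1{\min_j|\mu_j|}.\tag{9}$$

A small shift $m$ of all the $b$ bonds produces $\mu_j\propto m$. Thus $\xi\propto|m|^{-1}$ for every width.

At the multicritical point, Eq. (8) and the central limit theorem give, for $y\ge0$,

$$\mathrm{Prob}\big(-\ln g_0>2\sigma\sqrt L\,y\big)\to\mathrm{erfc}(y/\sqrt2)^W .\tag{10}$$

For $W\ge2$ this is not a half-Gaussian law for any choice of mean free path, since its density has nonzero slope at $y=0$. The width-dependent $\sqrt L$ asymptotics of $\ln g$ go back to Ref. [9], and no priority is claimed for Eq. (10).

### C. Density of states

For $s>0$ and $u=(u_1,\dots,u_W)$, define

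$$
\tau(s;u)=\frac{\det\big[\partial_s^{\,i-1}\sinh(su_j)\big]_{i,j=1}^W}{\prod_ju_j\prod_{i<j}(u_j^2-u_i^2)},\qquad
\Phi_W(u)=-\tfrac12\,\partial_s^2\ln\tau(s;u)\Big|_{s=1}.\tag{11}
$$

The function $\tau$ extends continuously to all real $u$ and is positive, as shown in Appendix B.

**Theorem 2.** *Fix $W$ and $K$, and let $\Gamma=\ln(1/\epsilon)\to\infty$. Allow the distribution of the hoppings to depend on $\epsilon$, in such a way that $\Gamma\mu_j/\sigma^2\to u_j$ and the covariance matrix of the $\ln(b_{ij}/a_{ij})$ tends to $\sigma^2$ times the identity. Then*

$$\frac{\Gamma^2}{\sigma^2}\,N(\epsilon)\to\Phi_W(u).\tag{12}$$

*In particular, for any fixed distribution at the multicritical point,*

$$N(\epsilon)=\frac{W(W+1)}{4}\,\frac{\sigma^2}{\ln^2\epsilon}\,[1+o(1)].\tag{13}$$

The proof starts from the determinant

$$F_L(\Gamma)=\tfrac12\ln\det\big[1+e^{-2\Gamma}(Q^TQ)^{-1}\big]=\tfrac12\ln\sum_{k\ge0}e^{-2k\Gamma}\sum_{|X|=|Y|=k}\big(\det Q^{-1}[X,Y]\big)^2 .\tag{14}$$

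The limit $f=\lim_{L\to\infty}\langle F_L\rangle/L$ equals $\frac12\int\ln(\lambda^2+e^{-2\Gamma})\,dN_Q(\lambda)$ plus a constant. It is convex in $\Gamma$, and

$$-f'(\Gamma)=\int\frac{dN_Q(\lambda)}{1+\lambda^2e^{2\Gamma}} .\tag{15}$$

The minors in Eq. (14) are sums over paths. After the gauge change $(-1)^i$,

$$D_j^{-1}(x,y)=a_{yj}^{-1}\,e^{S_j(y)-S_j(x)}\,\mathbf 1_{x\le y},\qquad S_j(x)=\sum_{i<x}\ln\frac{b_{ij}}{a_{ij}} .$$

A minor of the matrix $\mathbf 1_{x\le y}$ is $1$ if $x_1\le y_1<x_2\le y_2<\cdots$, and $0$ otherwise. By the Cauchy–Binet formula, a $k\times k$ minor of $Q^{-1}$ is then a sum over arrays

$$x^n_{j-1}\le x^n_j<x^{n+1}_{j-1},\qquad 1\le n\le k,\quad 1\le j\le W,\tag{16}$$

whose endpoints $x_0^n$ and $x_W^n$ are fixed by $X$ and $Y$. An array describes $k$ non-intersecting paths, of which the $n$th runs along chain $j$ from $x_{j-1}^n$ to $x_j^n$. It contributes $e^{E(x)}$ times a factor between $e^{-Ck}$ and $e^{Ck}$, where

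$$E(x)=\sum_{n,j}\big[S_j(x_j^n)-S_j(x_{j-1}^n)\big].\tag{17}$$

Now replace the $S_j$ by independent Brownian motions $B_j$ with unit variance and drifts $u_j$. Allow real arrays in $[0,T]$, with weak inequalities in Eq. (16), and define

$$M_T(s)=\sup_{k\ge0,\;x}\,[E(x)-ks].\tag{18}$$

**Lemma 1.** *For every $s>0$ the limit $\mathcal M(s)=\lim_{T\to\infty}\langle M_T(s)\rangle/T$ exists. Under the hypotheses of Theorem 2, $\Gamma f(s\Gamma)/\sigma^2\to\mathcal M(s)$.*

**Lemma 2.** $\mathcal M(s)=\frac12\big[\partial_s\ln\tau(s;u)+\sum_ju_j\big]$.

These are proved in Appendices A and B.

*Proof of Theorem 2.* The functions in Lemma 1 are convex in $s$, and their limit is smooth by Lemma 2. Their derivatives therefore converge: $\Gamma^2f'(s\Gamma)/\sigma^2\to\mathcal M'(s)$. For $s_-<1<s_+$, Eqs. (4) and (15) give

$$-f'(s_+\Gamma)-Ce^{-2(s_+-1)\Gamma}\le N(\epsilon)\le-f'(s_-\Gamma)\big[1+Ce^{-2(1-s_-)\Gamma}\big].$$

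Multiply by $\Gamma^2/\sigma^2$, let $\Gamma\to\infty$, and then let $s_\pm\to1$. The limit is $-\mathcal M'(1)=\Phi_W(u)$.

At $u=0$, $\tau$ is proportional to the Wronskian of $s,s^3,\dots,s^{2W-1}$, and hence to $s^{W(W+1)/2}$. This gives Eq. (13). ∎

### D. Properties of the scaling function

For $W=1$, Eq. (11) reproduces Eq. (5). For every $W$, the function $\Phi_W$ is unchanged by permutations and sign changes of the $u_j$, although the chains occupy inequivalent positions in the ribbon. Expanding the Wronskian along one column shows that $\Phi_W\to\Phi_{W-1}$ as $|u_W|\to\infty$. A strongly staggered chain thus drops out of the scaling function.

For uniform staggering and $W=2$, one has $\tau\propto\sinh2us-2us$, so

$$\Phi_2(u,u)=\frac{4u^2\,(u\sinh2u-\cosh2u+1)}{(\sinh2u-2u)^2}.\tag{19}$$

For general $W$, the tail at uniform staggering is (Appendix B)

$$\Phi_W(u,\dots,u)\simeq2u^2\,\frac{(4|u|)^{W-1}}{(W-1)!}\,e^{-2|u|},\qquad|u|\to\infty .\tag{20}$$

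The factor $e^{-2|u|}=\epsilon^{2|\mu|/\sigma^2}$ is the Griffiths power law of a single chain. The width enters through an additional factor $|\ln\epsilon|^{W-1}$.

## IV. Discussion

The Dyson singularity reported in Ref. [10] is confirmed, and its amplitude is now fixed. Relative to one chain it is $W(W+1)/2$. This lies between the value $W$ for decoupled chains and the value $W^2$ obtained by rescaling the single-chain result. It does not depend on the strength of the vertical bonds, provided they are bounded away from zero.

Reference [10] concluded that each width defines a different critical point, because of the exponent of $\xi$. The conclusion holds, but for another reason. The exponent is $1$ for all $W$, and the widths are distinguished by the universal functions in Eqs. (10) and (11). Equation (10) also shows that the single-chain description of transport cannot remain exact as $\epsilon\to0$. This does not conflict with approximate agreement at the energies simulated in Ref. [10].

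Theorem 2 concerns the integrated density of states, and it gives no rate of convergence. The derivation uses positive hoppings and equal variances on all chains. Unequal variances, random signs and transport at finite energy are not treated here.

## Appendix A: Scaling limit of the determinant

This appendix proves Lemma 1.

**Finiteness.** Deleting a path from an array leaves an admissible array, so only paths of energy greater than $s$ matter in Eq. (18). Each of them contains an increment greater than $s/W$ on some chain, and the intervals used on one chain do not overlap. Uniform continuity of $B$ bounds their number. Thus $M_T(s)$ is finite for $s>0$. It is convex in $s$, and therefore continuous.

**Convergence in distribution.** There are at most $L^{(W+1)k}$ lattice arrays with $k$ paths, and all terms in Eq. (14) are positive. For $L\ge2$ this gives

$$\max_{k,x}\,[E(x)-k(\Gamma+C)]\le F_L(\Gamma)\le\max_{k,x}\,[E(x)-k(\Gamma-C\ln L)]+C .\tag{A1}$$

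Take $L=\lfloor T\Gamma^2/\sigma^2\rfloor$. By Donsker's theorem and the Skorokhod representation, we may assume that $S_j(\lfloor t\Gamma^2/\sigma^2\rfloor)/\Gamma\to B_j(t)$ uniformly on $[0,T]$, almost surely.

A uniform error $\delta$ changes the energy of each path by at most $2W\delta$. Since $\ln L=o(\Gamma)$, the upper bound in Eq. (A1) gives $F_L(s\Gamma)/\Gamma\le M_T(s-o(1))+o(1)$. For the lower bound, choose a nearly optimal array in Eq. (18) with all inequalities strict, which is possible by continuity, and round it to the lattice. Hence $F_L(s\Gamma)/\Gamma\to M_T(s)$.

**Convergence of means.** Because the paths are disjoint, each hopping occurs with an exponent between $-2$ and $2$ in every term of Eq. (14). Resampling one column therefore changes $F_L$ by at most $C$. The Efron–Stein inequality gives $\mathrm{Var}\,F_L\le CL$, so $F_L/\Gamma$ has bounded variance. Together with convergence in distribution, this implies

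$$\langle F_L(s\Gamma)\rangle/\Gamma\to\langle M_T(s)\rangle .\tag{A2}$$

**Infinite length.** Write $F_L=\frac12\ln\det(Q^TQ+e^{-2\Gamma})-\ln\det Q$. The matrix $Q$ is triangular and banded. Cutting the ribbon in two leaves $\det Q$ unchanged and alters $Q$ by a matrix of rank at most $W$. The counting function of the singular values then changes by at most $W$.

The function $\frac12\ln(\lambda^2+e^{-2\Gamma})$ varies by at most $\Gamma+C$ over the spectrum. Each cut thus changes $F$ by at most $W(\Gamma+C)$, and

$$\big|f(\Gamma)-\langle F_L(\Gamma)\rangle/L\big|\le W(\Gamma+C)/L .$$

By Eq. (A2), every limit point of $\Gamma f(s\Gamma)/\sigma^2$ lies within $Ws/T$ of $\langle M_T(s)\rangle/T$. Since $T$ is arbitrary, both limits in Lemma 1 exist and agree. ∎

## Appendix B: A solvable diffusion

Lemma 2 is proved by constructing a second model with the same limit $\mathcal M(s)$ and an explicit stationary measure. In this appendix the chains are numbered in reverse, so paths enter on chain $W$ and leave from chain $1$. The final formula is symmetric in the drifts, so the relabeling has no effect.

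### 1. Definition and relation to paths

Let $R$ be a symmetric $W\times W$ matrix whose minors $[I|J]$, with rows $I$ and columns $J$, are all positive. Let $e_j$ be the standard basis vectors. Define the following vector fields:

- $H_j$ has velocity $e_je_j^TR+Re_je_j^T$.
- $X_m$, for $1\le m<W$, adds row $m+1$ to row $m$ and column $m+1$ to column $m$, infinitesimally.
- $X_0$ has velocity $-Re_1e_1^TR$, and $X_W$ has velocity $e_We_W^T$.

Consider the diffusion with generator

$$\mathcal L=\sum_{j=1}^W\big(\tfrac12H_j^2+\mu_jH_j\big)+\sum_{m=0}^Wr_mX_m,\tag{B1}$$

where $r_0=r_W=\kappa$ and all other $r_m$ equal $1$. It is driven by independent unit-variance Brownian motions $B_j$ with drifts $\mu_j$.

The expansion of a bordered determinant gives

$$X_0[I|J]=[\{1\}\cup I\,|\,\{1\}\cup J]-R_{11}[I|J],$$

where the first term is zero if $1\in I$ or $1\in J$. Consequently $P_{IJ}(t)=[I|J]\exp(\kappa\int_0^tR_{11})$ obeys the linear Stratonovich equation

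$$dP_{IJ}=P_{IJ}\circ\Big(\sum_{j\in I}dB_j+\sum_{j\in J}dB_j\Big)+\sum_{(I',J')\to(I,J)}(\text{rate})\,P_{I'J'}\,dt .\tag{B2}$$

There are three kinds of move. An element of either set may step down to a vacant site, at rate $1$. The element $W$ may be inserted in both sets, at rate $\kappa$. The element $1$ may be removed from both sets, at rate $\kappa$.

Positive solutions of Eq. (B2) remain positive and finite. Since $[I|J]=P_{IJ}/P_{\emptyset\emptyset}$, the diffusion never leaves its domain.

Let $\mathcal Y(t)$ be the fundamental matrix of Eq. (B2), and let $Y(t)$ be its diagonal entry at $(\emptyset,\emptyset)$. Expanding in the moves gives

$$Y(t)=\sum_{k\ge0}\kappa^{2k}\int e^{E(x)+E(x')}.\tag{B3}$$

The integral runs over pairs of $k$-path arrays in $[0,t]$ with common entry and exit times. It has $2Wk$ variables.

Set $\kappa=e^{-s\Gamma}$, $\mu_j=u_j/\Gamma$ and $t=T\Gamma^2$. By Brownian scaling, we may take $B_j(t'\Gamma^2)/\Gamma$ to be a fixed Brownian motion with drift $u_j$. The argument of Appendix A then applies to $\frac12\ln Y$:

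- The integration volume is at most $t^{2Wk}$, which gives the upper bound.
- For the lower bound, restrict all variables to within $\delta\Gamma^2$ of a strictly ordered, nearly optimal array. This region has volume at least $1$ for large $\Gamma$. Then let $\delta\to0$.
- Each $dB_j$ has a coefficient between $0$ and $2$ in the exponent, so the Gaussian Poincaré inequality gives $\mathrm{Var}\ln Y\le4Wt$.

Hence $\langle\ln Y(T\Gamma^2)\rangle/2\Gamma\to\langle M_T(s)\rangle$.

The entry $Y$ is supermultiplicative in time, and the sum $\|\mathcal Y\|$ of all entries is submultiplicative. Every state can be reached from $(\emptyset,\emptyset)$, and can return to it, in a bounded number of moves. Doing so in two extra unit time intervals gives $\langle\ln\|\mathcal Y(t)\|\rangle\le\langle\ln Y(t+2)\rangle+C\Gamma$. The two quantities therefore have the same mean growth rate $\Lambda$, and

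$$\langle\ln Y(t)\rangle\le\Lambda t\le\langle\ln Y(t+2)\rangle+C\Gamma .$$

Letting $\Gamma\to\infty$ and then $T\to\infty$ gives

$$\Gamma\Lambda/2\to\mathcal M(s).\tag{B4}$$

### 2. Stationary measure

Let $J_m=\{W-m+1,\dots,W\}$, $\Theta_m=[1,\dots,m|J_m]$ and $\Theta_0=1$. Define

$$q_0=R_{11},\qquad q_W=(R^{-1})_{WW},\qquad q_m=\frac{[1,\dots,m-1,m+1|J_m]}{\Theta_m}\quad(1\le m<W).$$

Put $\alpha_0=2e_1$, $\alpha_W=-2e_W$, and $\alpha_m=e_{m+1}-e_m$ otherwise. Let $n_m=2/|\alpha_m|^2$. Direct differentiation gives

$$H_jq_m=(\alpha_m)_j\,q_m,\qquad X_l\ln\Theta_m=(\delta_{lm}-\delta_{l0})\,q_l .\tag{B5}$$

With respect to $dR=\prod_{i\le j}dR_{ij}$, the divergence of $H_j$ is $W+1$, that of $X_0$ is $-(W+1)q_0$, and the others vanish. Also $H_j\ln\prod_m\Theta_m=W+1$. With respect to $d\Omega=dR/\prod_m\Theta_m$, it follows that

$$\mathrm{div}\,H_j=0,\qquad\mathrm{div}\,X_l=-q_l .\tag{B6}$$

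The central identity is

$$n_mX_lq_m+n_lX_mq_l=-n_ln_m(\alpha_l\cdot\alpha_m)\,q_lq_m .\tag{B7}$$

Its proof uses the three-term Plücker relation. For rows $a<b<c$ outside a set $I$, and column sets $J\subset J'$ of the appropriate sizes, this reads

$$[Ib|J]\,[Iac|J']=[Ia|J]\,[Ibc|J']+[Ic|J]\,[Iab|J'].\tag{B8}$$

For $l=m$, Eq. (B7) states that $X_mq_m=-q_m^2$, which follows from the definitions. For $|l-m|\ge2$, all its terms vanish. For $m=l+1$, its right side is $q_lq_{l+1}$, and there are four cases.

1. For $1\le l\le W-2$, let $I=\{1,\dots,l-1\}$. Then $X_{l+1}q_l=[I,l+2|J_l]/\Theta_l$ and $X_lq_{l+1}=[I,l+1,l+2|J_{l+1}]/\Theta_{l+1}$. Apply Eq. (B8) with $(a,b,c)=(l,l+1,l+2)$.
2. For $l=0$ and $W\ge2$, one has $q_1=R_{2W}/R_{1W}$. Then $X_0q_1=q_0q_1-R_{21}$ and $X_1q_0=2R_{21}$.
3. For $l=W-1$ and $W\ge2$, let $G=R^{-1}$, so that $q_{W-1}=-G_{1,W-1}/G_{1W}$. Then $X_Wq_{W-1}=q_{W-1}q_W+G_{W,W-1}$ and $X_{W-1}q_W=-2G_{W,W-1}$.
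4. For $W=1$, one has $X_0q_1=X_1q_0=q_0q_1=1$.

This proves Eq. (B7). Now put $\nu_j=\mu_{W+1-j}$ and

$$\rho=\chi\,e^{-U},\qquad\chi=\prod_{m=1}^W(\Theta_m/\Theta_{m-1})^{\nu_m},\qquad U=\sum_{m=0}^Wn_mr_mq_m .\tag{B9}$$

Write $v=\sum_mn_mr_mq_m\alpha_m$. The definitions and Eq. (B5) give

$$H_j\ln\rho=(\mu+\nu-v)_j,\qquad\sum_jH_j^2\ln\rho=-2\sum_mr_mq_m,\qquad\sum_lr_lX_l\ln\chi=-\nu\cdot v .$$

Equation (B7) gives $\sum_lr_lX_lU=-|v|^2/2$.

Let $\mathcal L^*$ be the adjoint of $\mathcal L$ with respect to $d\Omega$. Using Eq. (B6) and $|\nu|=|\mu|$, the $H$ terms contribute

$$\tfrac12|v|^2-\nu\cdot v-\sum_mr_mq_m$$

to $\mathcal L^*\rho/\rho$. The $X$ terms contribute exactly the negative of this. Thus $\mathcal L^*\rho=0$.

By Echeverría's theorem [17], a probability measure that annihilates $\mathcal Lh$ for every smooth, compactly supported $h$ is stationary for a non-exploding diffusion with smooth coefficients. It remains to normalize $\rho\,d\Omega$.

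### 3. Coordinates and growth rate

Let $A_{ij}$ be the largest minor with consecutive rows and columns and lower right corner $(i,j)$. Put $A_{0j}=A_{i0}=1$ and

$$z_{ij}=A_{ij}/A_{i-1,j-1}=z_{ji}.$$

All minors of a matrix are positive if and only if all the $A_{ij}$ are [18]. Moreover, $z_{ij}$ equals $R_{ij}$ plus a function of earlier entries. The $z_{ij}$ with $i\le j$ are therefore free positive coordinates with unit Jacobian, and $R$ is a Laurent polynomial in them. Since $\Theta_m=\prod_{i\le m}z_{i,W-m+i}$, one has $d\Omega=\prod_{i\le j}dz_{ij}/z_{ij}$.

To express $q_m$ in these coordinates, replace row $m$ by row $m+1$ in the minor $A_{mj}$, divide by $A_{mj}$, and call the result $q_{mj}$. Then $q_{m1}=z_{m+1,1}/z_{m1}$, and for $j\ge2$

$$q_{mj}-q_{m,j-1}=\frac{A_{m+1,j}A_{m-1,j-1}}{A_{mj}A_{m,j-1}}=\frac{z_{m+1,j}}{z_{mj}} .$$

For $j\le m$ this is Eq. (B8) with $(a,b,c)=(m-j+1,m,m+1)$. For $j>m$ it is the Desnanot–Jacobi identity for $A_{m+1,j}$, applied to its last two rows and its first and last columns. Since $q_m=q_{mW}$,

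$$U=\frac\kappa2\Big(z_{11}+\frac1{z_{WW}}\Big)+\sum_{m=1}^{W-1}\sum_{j=1}^W\frac{z_{m+1,j}}{z_{mj}} .\tag{B10}$$

Substitute $z_{ij}=e^{\Gamma y_{ij}}$. Up to factors $\frac12$, $U$ becomes a sum of terms $e^{\Gamma\ell(y)}$ with $\ell$ affine. The region where all $\ell\le0$ is the bounded polytope

$$s\ge y_{11},\qquad y_{mj}\ge y_{m+1,j},\qquad y_{WW}\ge-s,\qquad y_{ij}=y_{ji}.\tag{B11}$$

Hence $U\ge|y|^2/C-C$ uniformly for $\Gamma\ge1$. The normalization $Z=\int\rho\,d\Omega$ is finite, as are the moments of all minors.

Start the diffusion in its stationary measure. Then $\langle\ln P_{\emptyset\emptyset}(t)\rangle=t\kappa\langle z_{11}\rangle$. Also $Y(t)\le P_{\emptyset\emptyset}(t)\le\|\mathcal Y(t)\|\max_{I,J}P_{IJ}(0)$. Therefore $\Lambda=\kappa\langle z_{11}\rangle$.

Differentiating $Z$ gives $-\kappa\partial_\kappa\ln Z=\frac\kappa2\langle z_{11}+z_{WW}^{-1}\rangle$. Rescaling all $z_{ij}$ by a common factor inside the integral gives $\sum_j\mu_j=\frac\kappa2\langle z_{11}-z_{WW}^{-1}\rangle$. Adding the two relations yields

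$$\Gamma\Lambda=\partial_s\ln Z+\sum_ju_j .\tag{B12}$$

### 4. Low-energy limit

Let $d=W(W+1)/2$, and let $\Sigma_m=\sum_{i\le m}y_{i,W-m+i}$ be the sum along the diagonal of length $m$, with $\Sigma_0=0$. Dominated convergence gives

$$\Gamma^{-d}Z\to\mathcal V(s)=\int_{\text{(B11)}}\exp\Big[\sum_{m=1}^Wu_{W+1-m}(\Sigma_m-\Sigma_{m-1})\Big]\prod_{i\le j}dy_{ij}.\tag{B13}$$

The integrand of $Z$ is jointly log-concave in $(s,y)$. By Prékopa's theorem [19], which states that marginals of log-concave functions are log-concave, $\ln Z$ is concave in $s$. Therefore $\partial_s\ln Z\to\partial_s\ln\mathcal V$.

The diagonals of $y$ interlace, so Eq. (B11) describes Gelfand–Tsetlin patterns with entries in $[-s,s]$. The discrete version of $\mathcal V$ is a sum of Schur polynomials $s_\lambda$, for which Macdonald's identity [20] states

$$\sum_{\lambda_1\le n}s_\lambda(x_1,\dots,x_W)=\frac{\det\big[x_j^{\,n+2W-i}-x_j^{\,i-1}\big]}{\det\big[x_j^{\,2W-i}-x_j^{\,i-1}\big]}.$$

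Put $x_j=e^{hu_j}$ and $h=2s/n$, and multiply by $h^d\prod_jx_j^{-n/2}$. The left side becomes a Riemann sum for $\mathcal V$. The right side becomes

$$h^d\,\frac{\det\sinh\big[(s+(W-i+\tfrac12)h)\,u_j\big]}{\det\sinh\big[(W-i+\tfrac12)h\,u_j\big]}.$$

Take the $u_j^2$ distinct and nonzero, and let $h\to0$. Up to nonzero constants depending only on $W$, the numerator behaves as $h^{W(W-1)/2}$ times the Wronskian in Eq. (11). The denominator behaves as $h^{W^2}\prod_ju_j\prod_{i<j}(u_j^2-u_i^2)$.

Thus $\mathcal V$ is a constant multiple of $\tau(s;u)$. Continuity extends this to all $u$, and evaluation at $u=0$ shows that the constant is positive. Equations (B4) and (B12) now give Lemma 2. ∎

Finally, take all $u_j=u\neq0$. The volume of the patterns with a given longest diagonal is proportional to its Vandermonde determinant. Hence $\tau e^{-W|u|s}$ is proportional to the probability that $\max_jx_j\le2|u|s$ under the density $\prod_{i<j}|x_i-x_j|\,e^{-\sum_jx_j}/\mathcal N_W$ on $\mathbb R_+^W$.

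The Laguerre form of Selberg's integral gives $\mathcal N_W/\mathcal N_{W-1}=2^{1-W}W!$. The complementary probability is therefore asymptotic to

$$\frac{(4|u|s)^{W-1}}{(W-1)!}\,e^{-2|u|s}.$$

Since $\tau$ is a finite sum of polynomials times exponentials, this expansion may be differentiated twice in $s$. The result is Eq. (20).
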